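\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\U}{\widetilde{U}}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{A convergent short periodic orbit theory of quantum chaotic resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the long-lived resonances of an open chaotic map, and their wave functions, can be obtained from coherent states on short periodic orbits. If the Hilbert space has dimension $N$ and the trapped set has dimension $2\delta$, then $O(N^\delta\nu^{1-\delta})$ states reproduce the long-lived dynamics with error $e^{-c\nu}$. To make this error smaller than a prescribed power of $N$, the periods need exceed the Ehrenfest time only by $O(\ln\ln N)$. With $N^{\delta(2-\delta)}$ states, up to logarithms, every long-lived resonance is recovered with its multiplicity and none is spurious, however ill conditioned the spectrum may be. The theory covers a general class of horseshoes. It also covers the sharply opened triadic baker map, where a smaller set of additional states accounts for diffraction.
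\end{abstract}

\maketitle

The resonances of a chaotic scattering system govern how waves leave it, be it a quantum dot, a microlaser or a microwave cavity \cite{review}. Those with bounded decay rate are expected to obey a fractal Weyl law \cite{fwl}, whose exponent is set by the classical trapped set. For open quantum maps this law is established as an upper bound \cite{nsz,dj,li,cunn}, and the right and left resonance states concentrate on the unstable and stable manifolds of the trapped set \cite{knps}. The long-lived part of the problem should therefore fit in a space much smaller than the full Hilbert space.

Novaes, Pedrosa, Wisniacki, Carlo and Keating \cite{novaes} proposed a concrete candidate for this space. Adapting the scar functions of closed systems \cite{scar}, they placed wave packets on periodic orbits no longer than about the Ehrenfest time, and recovered the leading resonances of a baker map. Pedrosa {\it et al.} \cite{pedrosa} confirmed that the size of the basis follows the fractal Weyl law. They found the wave functions less accurate than the eigenvalues, and left open whether a modified method would reproduce them. Later work treated partial openings and orbits outside the trapped set \cite{carlo}. All this evidence is numerical, and we know of no error bound. The difficulty is that open propagators are not normal. A small residual does not place a number near the spectrum, and truncation may create spurious eigenvalues.

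In this paper we give a version of the method that provably converges. First, the error decays doubly exponentially with the period, and polynomial accuracy costs only a logarithmic factor over the fractal Weyl dimension. Second, the right and left wave functions are recovered in norm, which answers the question of \cite{pedrosa} for the maps treated here. Third, a larger basis, still smaller than the Hilbert space by a power, gives all long-lived eigenvalues and no others, with no assumption on conditioning. Finally, the matrix to be diagonalized involves a single step of the propagator.

The closest rigorous result is that of Nonnenmacher, Sj\"ostrand and Zworski \cite{nsz}, who reduce smooth open maps exactly to an operator of fractal Weyl rank. That operator is a Schur complement. It depends on the spectral parameter, contains the inverse of an operator of full size, and is not built from periodic orbits. For baker maps with smooth cutoffs, Dyatlov and Jin \cite{dj} show that changing the cutoff away from the trapped set turns eigenstates into quasimodes, and point out that this does not make the spectra close. Li \cite{li} bounds the number of resonances in terms of the decay rate, by a count of the same shape as ours. The main new step below is that the full and reduced propagators are {\it shift equivalent} up to an exponentially small error. This notion is due to Williams \cite{williams}. In classical dynamics it expresses the independence of the Conley index from the choice of neighbourhood \cite{franks}.

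We work on the unit torus, with $N=1/(2\pi\hbar)$ large. Positions and momenta take the values $q_j=p_j=(j+\alpha)/N$, $0\le j<N$, where $\alpha=0$ or $1/2$. The two bases are related by $(F_N)_{kj}=N^{-1/2}e^{-2\pi iNp_kq_j}$. The open propagator $\U$ has norm at most one, and its eigenvalues are the resonances. We call long-lived those with $|z|\ge r$, where $0<r<1$ is arbitrary but fixed. Positive constants $C,c$ depend only on the map and on $r$, and may change from line to line. The Gaussian state at $x=(q,p)$ with squeezing $\sigma$ is
\begin{align}
\la q_j|x;\sigma\ra&=N^{-1/2}\sum_{l\in\mathbb Z}e^{-2\pi i\alpha l}g_x^\sigma(q_j+l),\label{cs}\\
g_x^\sigma(s)&=(2N\sigma)^{1/4}e^{-\pi N\sigma(s-q)^2+2\pi iNp(s-q)}.\nonumber
\end{align}
The coherent states $|x\ra=|x;1\ra$ have bounded norm, and change only by a phase under integer translations of $x$. For a region $\Omega$ we put
\be\label{toep}
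P_\Omega=N\int_\Omega|x\ra\la x|\,dx .
\ee
The whole torus gives the identity, so $0\le P_\Omega\le1$.

We treat two types of maps. Type (H) consists of horseshoes. Here $f$ is a $C^2$ area-preserving diffeomorphism, $D$ is the closed region in which particles survive, and $K=\bigcap_{t\in\mathbb Z}f^t(D)$ is the trapped set. We assume that $K$ is hyperbolic, lies in the interior of $D$, and is conjugate to a mixing topological Markov chain of entropy $h>0$. Let $\lambda>0$ be such that points whose symbols agree for $|t|\le k$ are within $Ce^{-\lambda k}$ of each other. For uniform stretching this is the Lyapunov exponent. Let $d<2$ be such that $C\eta^{-d}$ discs of radius $\eta$ cover $K$, for all small $\eta$. Any number above the box dimension will do. We put $\delta=d/2$. Of the quantization we require only that
\be\label{loc}
|\la y|\U|x\ra|\le N^Ce^{-cN\Delta(x,y)^2},
\ee
where $\Delta(x,y)=\dist(x,D)+\dist(y,f(x))$. Examples are $\U=UP_D$, with $U$ a product of quantized cat maps and real-analytic kicks. For each factor the matrix elements are sums of Gaussian integrals, which are bounded by shifting the contour, and the bound passes to products by (\ref{toep}).

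Type (B) consists of sharply opened baker maps \cite{baker}. Take a proper subset $\mathcal A$ of $\{0,\dots,M-1\}$ containing $0$ and $M-1$, and let $N$ be any multiple of $M$. Then
\be
\U=F_N^{-1}\,\mathrm{diag}(\chi_0F_{N/M},\dots,\chi_{M-1}F_{N/M}),
\ee
where $\chi_a=1$ for $a\in\mathcal A$ and $\chi_a=0$ otherwise. The classical map is $f(q,p)=(Mq-a,(p+a)/M)$ for $q\in I_a=[a/M,(a+1)/M)$ and $a\in\mathcal A$. The trapped set is $K=\mathcal C\times\mathcal C$, where $\mathcal C$ is the Cantor set with digits in $\mathcal A$. Thus $\lambda=\ln M$, $h=\ln|\mathcal A|$ and $d=2h/\lambda$. We put $\delta=\max(d/2,1/2)$ and $u(q)=\dist(q,\mathcal C)$. These maps violate (\ref{loc}), because their discontinuities diffract \cite{sv}. The example of \cite{novaes} is $M=3$, $\mathcal A=\{0,2\}$, for which $\delta=d/2$. For both types the Ehrenfest time is $T_E=\lambda^{-1}\ln N$.

The construction has one parameter $\nu$, which is proportional to the number of digits required. Put
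\be
\eta=\sqrt{\nu/N},\qquad \mu=\lceil200\nu\rceil .
\ee
For type (H), let $\Omega$ be the set of points within $\eta$ of $K$. For type (B), let $\Omega$ consist of the points with $u(q)\le\eta$ and $u(p)\le\eta$, together with all points within $\eta$ of the lines $q=0$ and $p=0$ on the torus. We choose distinct points $x_1,\dots,x_n$ such that
\be\label{dense}
\#\{i:\dist(x_i,x)\le4\eta\}\ge\mu\quad\text{for all }x\in\Omega .
\ee
They are points of $K$ with a common period $L$, not necessarily primitive. For type (B) we add equally spaced points on the two lines.

Let $\mathcal V$ be the span of the $|x_i\ra$ and $\Pi$ the orthogonal projector onto it. The tube functions of \cite{novaes} are discrete Fourier transforms of the coherent states along an orbit, so complete orbits span the same space in either description. With $P=P_\Omega$, we define $B=\Pi P\U$ and let $S$ be its restriction to $\mathcal V$. After any redundant states are dropped, the eigenproblem of $S$ reads
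\be\label{pencil}
\sum_j\la x_i|P\U|x_j\ra c_j=z\sum_j\la x_i|x_j\ra c_j .
\ee
This takes the place of the scar matrix. The factor $P$ absorbs escaping waves before they reach the edge of the region covered by the basis. The role of the right and left scar functions is played by $\U^\tau|x_i\ra$ and $\la x_i|\U^{\tau+1}$.

\medskip
{\bf Theorem.} {\it For a map of type (H) or (B) there are constants $C,c$ and an integer $\tau=O(T_E)$ such that the following holds, with $\epsilon=e^{-c\nu}$, whenever $C\ln N\le\nu\le cN$.

(a) The points can be chosen with
\be\label{size}
n\le CN^\delta\nu^{1-\delta},\quad L\le T_E+\Big(\frac1h-\frac1\lambda\Big)\ln\nu+C .
\ee

(b) Every normalized long-lived right (left) resonance state is within $\epsilon$ of the span of the right (left) scar functions. Conversely, if $\phi$ is an eigenvector of $S$ with eigenvalue $|z|\ge r$, then $\psi=\U^\tau\phi$ is nonzero and $\|(\U-z)\psi\|\le\epsilon\|\psi\|$.

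(c) Let a simple closed curve lie, with its interior, in $|z|\ge r$. If the resolvent of either $\U$ or $S$ has norm at most $1/\epsilon$ on the curve, then $\U$ and $S$ have the same number of eigenvalues inside it, counted with multiplicity.

(d) Let $n_0=N^\delta(\ln N)^{1-\delta}$ and suppose $\nu\ge Cn_0\ln N$. Then there is a one-to-one pairing between eigenvalues of $\U$ and of $S$, counted with multiplicity, which includes all those of either matrix with $|z|\ge r$. Paired eigenvalues differ by at most $e^{-c\nu/n_0}$.}
\medskip

Two choices of $\nu$ are of particular interest. If $\nu$ is a large multiple of $\ln N$, then $\epsilon$ is smaller than any prescribed power of $N$, while $n=O(n_0)$ and $L\le T_E+O(\ln\ln N)$. The hypothesis of (c) can be tested on the small matrix alone. It fails only if a perturbation of size $\epsilon$ can move an eigenvalue onto the curve. If instead $\nu$ is a large multiple of $n_0\ln N$, then (d) gives polynomial accuracy with no test at all, and
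\be
n\le CN^{\delta(2-\delta)}(\ln N)^{(2-\delta)(1-\delta)} .
\ee
This is still a power saving, since $\delta(2-\delta)=1-(1-\delta)^2$.

We begin the proof by counting the states. For type (H), cover $K$ by $C\eta^{-d}$ discs of radius $2\eta$ centred in $K$. Choose $k=\lambda^{-1}\ln(1/\eta)+O(1)$ so that points sharing the symbols with $|t|\le k$ are within $\eta$. By the Perron--Frobenius theorem, each admissible block of $2k+1$ symbols is shared by at least $ce^{h(L-2k)}$ points of period $L$, once $L-2k\ge C$. This exceeds $\mu$ for $L=2k+h^{-1}\ln\nu+O(1)$. Keeping $\mu$ such points near each centre gives (\ref{dense}), with $n\le C\nu\eta^{-d}$. Completing these points to whole orbits would multiply $n$ by at most $L$.

For type (B), take the least $k$ with $M^{-k}\le\eta$ and the least $L$ with $|\mathcal A|^{L-2k}\ge\mu$. We keep all $|\mathcal A|^L\le C\nu\eta^{-d}$ periodic points. Fixing the first $k$ digits of $q$ and of $p$ leaves at least $\mu$ of them, which gives (\ref{dense}) near $K$. Placing $\lceil\mu/\eta\rceil$ points on each line gives it in the two strips. Since $\nu\eta^{-d}=\nu(N/\nu)^{d/2}$ and $\nu/\eta=\nu(N/\nu)^{1/2}$, this proves (a).

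The rest of the proof is based on two lemmas. We call a quantity {\it negligible} if its norm is $O(N^Ce^{-c\nu})$, and write $\simeq$ for equality up to such a term. Multiplication by a power of $N$, and in particular by $2^\tau$ or $r^{-\tau}$, preserves this property. The first lemma says that the basis is complete near the trapped set. It uses the zeros of Husimi functions \cite{leboeuf} and Jensen's formula, as do the density theorems for coherent states \cite{seip}.

\medskip
{\bf Lemma 1.} {\it For $x\in\Omega$ we have $\|(1-\Pi)|x\ra\|\le Ce^{-\nu}$. Consequently $P\simeq\Pi P\simeq\Pi P\Pi$.}

{\it Proof.} Let $\psi$ be a unit vector orthogonal to $\mathcal V$, with components extended by $\psi_{j+N}=e^{2\pi i\alpha}\psi_j$. For $y=(q,p)$ in the plane, (\ref{cs}) gives $\la y|\psi\ra=e^{-\pi Np^2}G(q-ip)$, where
\[
G(w)=(2/N)^{1/4}\sum_{j\in\mathbb Z}\psi_je^{-\pi N(q_j-w)^2}
\]
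is entire. Let $\zeta$ be the coordinate $q-ip$ measured from $x$. Since $p^2-|\zeta|^2/2$ is harmonic, there is an entire function $H$ with
\[
|\la y|\psi\ra|=e^{-\pi N|\zeta|^2/2}|H(\zeta)| .
\]
The left side is bounded by $C$. By (\ref{dense}), $H$ has at least $\mu$ zeros in $|\zeta|\le4\eta$. Jensen's formula on the circle $|\zeta|=4e\eta$ then gives
\[
|\la x|\psi\ra|=|H(0)|\le Ce^{8\pi e^2\nu-\mu}\le Ce^{-\nu},
\]
because $8\pi e^2<186$. The statement about $P$ follows from (\ref{toep}) and $P=P^\dagger$. $\square$
\medskip

The second lemma says that a wave which has survived for a time $\tau$, and will survive for as long again, must be in $\Omega$. Put $Q=1-P$.

\medskip
{\bf Lemma 2.} {\it There is $\tau=O(T_E)$, independent of $\nu$, such that $WQ\U W'\simeq0$ whenever $W$ and $W'$ are products of $\tau$ factors, each equal to $\U$ or $P\U$.}

{\it Proof for type (H).} Call a sequence $(y_t)$ a $\gamma$-chain if $\Delta(y_t,y_{t+1})\le\gamma$ at every step. We claim that there is $\theta<1$ such that, for small $\gamma$, every $\gamma$-chain defined for $|t|\le\tau$ satisfies
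\be\label{chain}
\dist(y_0,K)\le C_0(\gamma+\theta^\tau).
\ee
By compactness, $y_t$ is as close to $K$ as we wish for $|t|\le\tau-t_0$, if $t_0$ is a large constant and $\gamma$ is small. Otherwise a limit of chains would be a full orbit in $D$ outside $K$. The nearest points of $K$ thus form a pseudo-orbit with small jumps. The shadowing lemma \cite{kh} states that a pseudo-orbit in a hyperbolic set is followed as closely as desired by a true orbit $(w_t)$, if its jumps are small enough. This orbit stays in $D$, so it lies in $K$.

The small differences $e_t=y_t-w_t$ obey
\[
e_{t+1}=Df(w_t)e_t+O(|e_t|^2+\gamma).
\]
Let $|e_t|$ be the larger of the stable and unstable components in an adapted metric. We estimate the stable component from time $t-1$ and the unstable one from time $t+1$, and absorb the quadratic terms. This gives $|e_t|\le\theta\max(|e_{t-1}|,|e_{t+1}|)+C\gamma$ with $\theta<1$. Iterating from $t=0$ proves (\ref{chain}).

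Now take $\gamma=\eta/(2C_0)$, and $\tau=O(\ln N)$ with $2C_0\theta^\tau\le N^{-1/2}$. Then every such chain has $y_0\in\Omega$. By (\ref{toep}), $WQ\U W'$ is an integral of $\prod_t\la y_{t+1}|\U|y_t\ra$ over sequences $y_{-\tau-1},\dots,y_\tau$ with $y_0\notin\Omega$. The factors $P$ only restrict the domain of integration. Each of the $2\tau+1$ kernels defines a contraction on $L^2(\mathbb T^2,N\,dx)$. By (\ref{loc}), deleting its part with $\Delta>\gamma$ changes it by a negligible Hilbert--Schmidt norm, so the whole product changes negligibly. After these deletions the domain of integration is empty. $\square$
\medskip

We defer the proof for type (B) and derive the rest of the theorem. Since $\U-B=Q\U+(1-\Pi)P\U$ and $B\simeq P\U$, the two lemmas give
\be\label{key}
W(\U-B)W'\simeq0
\ee
for products $W,W'$ of at least $\tau$ factors $\U$ or $B$. By convexity, the factors may be any operators on the segment joining $\U$ to $B$. All of these are contractions. For two operators $A,A'$ on the segment, put
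\[
X=A^\tau A'^\tau,\qquad Y=A'^\tau A^\tau,\qquad m=4\tau .
\]
Then
\be\label{shift}
\begin{aligned}
AX&\simeq XA',&\quad A'Y&\simeq YA,\\
XY&\simeq A^m,&\quad YX&\simeq A'^m .
\end{aligned}
\ee
Indeed, $AX-XA'=A^\tau(A-A')A'^\tau$ is negligible by (\ref{key}). In $XY=A^\tau A'^{2\tau}A^\tau$ the middle factors can be replaced by $A$ one at a time, again by (\ref{key}). The other two relations follow by symmetry. Exact equalities in (\ref{shift}) would be a shift equivalence.

For (b), the lemmas give $\U^{2\tau+1}\simeq\U^\tau\Pi P\Pi\U^{\tau+1}$. Applying this to a right or left eigenvector and dividing by $z^{2\tau+1}$ proves the first claim. For the converse take $A=\U$, $A'=B$ and $\|\phi\|=1$, so that $X\phi=z^\tau\psi$. Then (\ref{shift}) gives $(\U-z)X\phi\simeq0$. It also gives $YX\phi\simeq z^m\phi$, whence $\|X\phi\|\ge r^m/2$. The relative residual is therefore negligible. Any negligible quantity is at most $\epsilon$ if $c$ is small enough and $\nu/\ln N$ is large enough.

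For (c), write $R'=(z-A')^{-1}$. Direct multiplication gives
\begin{multline}\label{res}
(z-A)\Big[\sum_{t=0}^{m-1}\frac{A^t}{z^{t+1}}+\frac{XR'Y}{z^m}\Big]\\
=1+\frac{XY-A^m}{z^m}-\frac{(AX-XA')R'Y}{z^m}.
\end{multline}
Suppose that $|z|\ge r/2$ and $\|R'\|\le\epsilon^{-2}$, with the constant in $\epsilon$ small enough. By (\ref{shift}) the right side is within $1/2$ of the identity. Hence {\it no operator on the segment has $z$ as an eigenvalue}.

Under the hypothesis of (c), this applies at every point of the curve with $A'=\U$ or with $A'=B$. In the second case we use $(z-B)^{-1}=z^{-1}[1+(z-S)^{-1}B]$. The number of eigenvalues inside the curve is thus constant along the segment. Since the range of $B$ lies in $\mathcal V$, the nonzero eigenvalues of $B$ and $S$ agree with multiplicity, and (c) follows. Equation (\ref{res}) also expresses the full Green function through the reduced one.

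For (d) we need a bound on the resolvent of $\U$ that holds without hypotheses. We obtain it by the usual determinant method \cite{gk}, applying the construction a second time with parameter $\nu_0=C\ln N$. Let $\beta=(r/2)^m$. If this last constant is large, (\ref{shift}) shows that $\U^m$ is within $(\beta/2N)^2$ of a matrix of rank at most $n_1=O(n_0)$.

Order the resonances $z_j$ by decreasing modulus. Weyl's inequality bounds the product of the $j$ largest eigenvalue moduli by that of the $j$ largest singular values. Hence $|z_j|^{mj}\le(\beta/2N)^{2(j-n_1)}$ for $j\ge n_1$, and
\be\label{small}
|z_j|^m\le\beta/2N\qquad(j\ge2n_1).
\ee
Let $Z$ be the union of the closed discs of radius $\rho<1$ about the points $\omega z_j$, where $j<2n_1$ and $\omega^m=1$. Take $z\notin Z$ with $r/2\le|z|\le1$.

For $j<2n_1$, let $\omega$ be the $m$th root of unity nearest to $w=z_j/z$. Then $|w-\omega|\ge\rho$, and $|w-\omega'|\ge|\omega-\omega'|/2$ for every other root $\omega'$. Since $\prod_{\omega'\ne\omega}|\omega-\omega'|=m$, we get $|1-w^m|\ge2^{-m}\rho$. With (\ref{small}) this gives
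\[
|\det(1-z^{-m}\U^m)|\ge\tfrac12(2^{-m}\rho)^{2n_1}.
\]
All singular values of $1-z^{-m}\U^m$ are at most $2/\beta$, and at most $n_1$ of them exceed $1+1/N$. The smallest is therefore at least $(\beta/2)^{n_1}(2^{-m}\rho)^{2n_1}/(2e)$. Using
\[
(z-\U)^{-1}=(1-z^{-m}\U^m)^{-1}\sum_{t=0}^{m-1}z^{-t-1}\U^t,
\]
we conclude that
\be
\ln\|(z-\U)^{-1}\|\le Cn_0(\ln N+\ln\rho^{-1}).
\ee

Choose $\rho=e^{-c'\nu/n_0}$ with $c'$ small. For $\nu\ge Cn_0\ln N$ the resolvent is then at most $\epsilon^{-2}$. By (\ref{res}), every operator on the segment has all its eigenvalues with $|z|\ge r/2$ in $Z$. The connected components of $Z$ have diameter at most $4n_1m\rho\le\sqrt\rho<r/2$. Those that meet $|z|\ge r$ therefore lie in $|z|>r/2$, and by continuity each contains equally many eigenvalues of $\U$ and of $B$. Pairing them within each component proves (d).

We now turn to the baker map, for which it remains to prove Lemma 2. We use the propagation of Gaussians away from the discontinuities, an idea of Degli Esposti, Nonnenmacher and Winn \cite{dnw}, and derive it in the form we need. Poisson summation gives, for real $\xi$,
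\begin{gather}
\frac1{\sqrt N}\sum_{j\in\mathbb Z}g_x^\sigma(q_j)e^{-2\pi iNq_j\xi}=\sum_{l\in\mathbb Z}e^{2\pi i\alpha l}\hat g_x^\sigma(\xi+l),\label{poisson}\\
\hat g_x^\sigma(\xi)=(2N/\sigma)^{1/4}e^{-\pi N(\xi-p)^2/\sigma-2\pi iNq\xi}.\nonumber
\end{gather}
For $\xi=p_k$ the left side is $\sqrt N\la p_k|x;\sigma\ra$. Suppose that $\sigma\le1$ and
\be\label{safe}
u(q)\ge\eta/\sqrt\sigma,\qquad\min(p,1-p)\ge\eta\sqrt\sigma .
\ee
Then $\sigma\ge1/N$, and the Gaussian tails beyond any fixed fraction of these two distances are negligible.

The endpoints of all allowed intervals $I_a$ belong to $\mathcal C$. Hence $\U|x;\sigma\ra\simeq0$ if $q$ is in the hole. If $q\in I_a$ with $a\in\mathcal A$, only the block $a$ contributes. Put $x'=(q',p')=f(x)$ and $\sigma'=\sigma/M^2$. For $p_k\in I_a$ and $\xi=Mp_k-a$ we find
\begin{align*}
\la p_k|\U|x;\sigma\ra&\simeq\frac{\sqrt M}N\sum_{j\in\mathbb Z}g_x^\sigma(q_j)e^{-2\pi iN(q_j-a/M)\xi}\\
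&\simeq\sqrt{M/N}\,e^{2\pi iNa\xi/M}\hat g_x^\sigma(\xi)\\
&=N^{-1/2}e^{2\pi iNaq'/M}\hat g_{x'}^{\sigma'}(p_k).
\end{align*}
The first line uses the first condition in (\ref{safe}) to extend the sum. The second line uses the other condition to drop the terms $l\ne0$ in (\ref{poisson}). The function $\hat g_{x'}^{\sigma'}$ is negligible outside $I_a$, since $p'$ is at least $\eta\sqrt{\sigma'}$ from its ends. Therefore
\be\label{prop}
\U|x;\sigma\ra\simeq e^{2\pi iNaq'/M}|x';\sigma'\ra .
\ee
Since $u(q')=Mu(q)$, the pair $(x',\sigma')$ again satisfies (\ref{safe}), and we may iterate.

Take $\tau=\lceil T_E\rceil$, and call $x=(q,p)$ outgoing if $x\notin\Omega$ and $u(q)>\eta$. Such a point satisfies (\ref{safe}) with $\sigma=1$. The condition on $p$ is the reason for including the strips in $\Omega$. For outgoing $x$, any $y=(q_y,p_y)$ and $1\le t\le\tau$, we obtain
\begin{align}
\U^t|x\ra&\simeq0&&\text{if }M^tu(q)>1,\label{kill}\\
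\la y|\U^t|x\ra&\simeq0&&\text{if }u(q_y)\le M^{t/2}u(q).\label{move}
\end{align}
The first statement holds because the orbit must fall in the hole. For the second we may assume that the orbit survives. The packet is then negligible at distances above $M^t\eta/4$ from its position, and $|y\ra$ is negligible at distances above $\eta/4$ from $q_y$. So the overlap is negligible unless
\[
u(q_y)\ge M^tu(q)-\tfrac14(M^t+1)\eta>M^{t/2}u(q),
\]
where we used $u(q)>\eta$ and $M\ge3$.

Let $Q(s)$ be the operator (\ref{toep}) for the set of $x\notin\Omega$ with $u(q)>s$. For $s\ge\eta$, (\ref{move}) gives
\be\label{step}
Q\U^tQ(s)\simeq Q(M^{t/2}s)\U^tQ(s).
\ee
Substituting $P=1-Q$ expands $WQ(\eta)$ into at most $2^\tau\le2N$ terms. Up to a sign and a possible factor $Q$ on the left, each has the form
\[
\U^{t_l}Q\cdots Q\U^{t_1}Q(\eta),\qquad t_i\ge1,\quad\sum_it_i=\tau .
\]
Applying (\ref{step}) from right to left produces the factor $\U^{t_l}Q(M^{(\tau-t_l)/2}\eta)$. This is negligible by (\ref{kill}), because $M^{\tau/2}\eta\ge1$. Thus $WQ(\eta)\simeq0$. The same argument works with $Q(\eta)$ replaced by the operator (\ref{toep}) of any set of outgoing points.

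The remainder $Q_-=Q-Q(\eta)$ comes from points outside $\Omega$ with $u(p)>\eta$, and we treat it by time reversal. Since $F_N$ is symmetric and unitary, $\Theta\psi=\overline{F_N\psi}$ is an antiunitary involution with $\Theta\U\Theta=\U^\dagger$. By (\ref{poisson}) it sends $|(q,p)\ra$ to $|(p,q)\ra$ up to a phase, so it commutes with $P$. Hence
\[
\Theta(Q_-\U W')^\dagger\Theta=\U W''Q_+,
\]
where $W''$ is a product of the same kind as $W$ and $Q_+$ comes from outgoing points. This is negligible, as we have just shown. Adding the contributions of $Q(\eta)$ and $Q_-$ proves Lemma 2 for type (B), and completes the proof of the theorem. $\square$

For the triadic map of \cite{novaes}, $\delta=\ln2/\ln3\approx0.631$. Polynomial accuracy in (b) and (c) requires $O(N^\delta(\ln N)^{1-\delta})$ states, of which the states on the two lines form a vanishing fraction. By (\ref{size}), each extra unit of period multiplies $\nu$, and hence the number of guaranteed digits, by about $6.5$. The unconditional statement (d) requires about $N^{0.864}$ states, up to logarithms, and periods of about $1.37\,T_E$.

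In conclusion, short periodic orbits determine the long-lived resonances and their wave functions with controlled error. The proof also explains the Ehrenfest time. It is the period at which periodic points begin to occupy every Planck cell of the trapped set, and beyond it they force the Husimi function of any state missed by the basis to be exponentially small there.

The result has limits. It concerns the matrix (\ref{pencil}), which differs from that of \cite{novaes} by the absorber $P$ and by the absence of a time window, so it does not prove convergence of the original matrix. It is asymptotic and assumes exact arithmetic. The constants are not optimized, the overlap matrix can be ill conditioned, and we report no numerical tests. We obtain no lower bound on the number of resonances. Smooth maps with a sharp opening in position violate (\ref{loc}) and are not covered. It would be interesting to treat them by adding diffractive orbits, and to decide whether the exponent $\delta(2-\delta)$ in the unconditional statement can be lowered to $\delta$.

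\end{document}
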